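\documentclass[12pt,twoside,reqno]{amsart}
\usepackage[letterpaper,textwidth=6.9in,textheight=9.6in,centering]{geometry}
\usepackage{amsmath,amsfonts,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Exponential Order of the Reverse Projection Inequality]
{On the Exponential Order of the Reverse Projection Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conjectured simplex bound for the volume of the projection body was disproved in \cite{FHLX}, which leaves the question of how large this volume can be. We prove that $V_n(\Pi K)<4^nV_n(K)^{n-1}$ for every convex body $K\subset\R^n$, and that $4$ can be replaced by $2.94$ when $K$ is origin-symmetric. Together with a random construction, this shows that Schneider's projection problem has a strictly smaller exponential order for symmetric bodies than for general ones. We also show that neither order is attained by any convex body.
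\end{abstract}

\maketitle

\section{Introduction and main results}

We work in $\R^n$, $n\geq2$, with its standard inner product and unit sphere $\Sph^{n-1}$. The class of convex bodies, that is, compact convex sets with interior points, is denoted by $\mathcal K^n$, and $\mathcal K_e^n$ is the subclass of origin-symmetric ones. We write $V_j$ for $j$-dimensional volume and $\omega_j$ for the volume of the unit ball of $\R^j$.

The projection body $\Pi K$ of $K\in\mathcal K^n$ is defined by
\[
h_{\Pi K}(u)=V_{n-1}(K\mid u^\perp),\qquad u\in\Sph^{n-1}.
\]
The quotient
\[
\mathcal P_n(K)=V_n(\Pi K)/V_n(K)^{n-1}
\]
is an affine invariant, and one asks for its smallest and largest values. Petty conjectured that ellipsoids give the minimum. This was recently proved for $n=3$ in \cite{CFLXX} and for $n\geq4$ in \cite{OpenAIPetty}.

Our subject is the maximum. Put
\[
M_n=\max_{K\in\mathcal K^n}\mathcal P_n(K),\qquad
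M_n^e=\max_{K\in\mathcal K_e^n}\mathcal P_n(K).
\]
Since $\mathcal P$ is multiplicative under Cartesian products, Fekete's lemma gives
\[
\gamma:=\sup_nM_n^{1/n}=\lim_{n\to\infty}M_n^{1/n},\qquad
\gamma_e:=\sup_n(M_n^e)^{1/n}=\lim_{n\to\infty}(M_n^e)^{1/n}.
\]
Schneider's projection problem \cite{Schneider1982} asks for the best upper bound for $\mathcal P_n(K)^{1/n}$. The best bounds valid in all dimensions are $\gamma$ and $\gamma_e$.

Schneider conjectured that $M_n^e=2^n$. Brannen \cite{Brannen} disproved this and proposed, for all $K\in\mathcal K^n$, the reverse projection inequality
\begin{equation}\label{eq:brannen}
\mathcal P_n(K)\leq\frac{(n+1)n^n}{n!},
\end{equation}
whose right side is the value at a simplex. It would give $\gamma=e$. Inequality \eqref{eq:brannen} holds for $n=3$ \cite{CFLXX}. Feng, Hu, Liu and Xu \cite{FHLX} determined the equality cases in that dimension and found counterexamples for all $n\geq9$. Products of simplices then showed that $\gamma>e$ \cite{OpenAIProduct}. In the symmetric case, Henk \cite{Henk} obtained $\gamma_e\geq2(9/8)^{1/3}$.

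The standard upper estimates are due to Lutwak, Yang and Zhang.

\begin{theorem}[\cite{LYZ}]\label{thm:LYZ}
For every $n$,
\[
M_n\leq n^n(n+1)^{(n+1)/2}(n!)^{-3/2},\qquad M_n^e\leq2^n(n^n/n!)^{1/2}.
\]
In particular, $\gamma\leq e^{3/2}=4.48\ldots$ and $\gamma_e\leq2\sqrt e=3.29\ldots$.
\end{theorem}

Somewhat better orders follow from known results on the polar of $\Pi K$. Zhang's inequality \cite{Zhang} and the Blaschke--Santal\'o inequality give $\gamma\leq\pi e/2=4.26\ldots$. The sharp symmetric Zhang inequality, recently proved by Li and Huang \cite{LiHuang}, gives $\gamma_e\leq\pi$ in the same way.

Our main result is a reverse projection inequality of smaller exponential order in both classes.

\begin{theorem}\label{thm:upper}
For every $n\geq2$,
\[
\mathcal P_n(K)<
\begin{cases}
4^n,&\text{for }K\in\mathcal K^n,\\[1mm]
2.94^n,&\text{for }K\in\mathcal K_e^n.
\end{cases}
\]
\end{theorem}

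The symmetric bound is small enough to separate the two versions of Schneider's problem.

\begin{theorem}\label{thm:orders}
The exponential orders satisfy
\[
\gamma_e<2.94<2.99<\gamma<4.
\]
Hence $M_n\geq1.01^nM_n^e$ for all large $n$, and in these dimensions no maximizer of $\mathcal P_n$ has a center of symmetry. Moreover, neither order is attained: $\mathcal P_n(K)<\gamma^n$ for all $n$ and all $K\in\mathcal K^n$, and $\mathcal P_n(K)<\gamma_e^n$ for all $n$ and all $K\in\mathcal K_e^n$.
\end{theorem}

We do not determine $\gamma$ or $\gamma_e$, and we do not expect our numerical constants to be optimal. The results also do not decide \eqref{eq:brannen} in the dimensions $4\leq n\leq8$ left open in \cite{FHLX}.

The idea behind Theorem~\ref{thm:upper} is the following. In a suitable affine position, the normalized surface area measure $\sigma$ of $K$ is isotropic and $\mathcal P_n(K)=V_n(K)V_n(Z_\sigma)$, where $Z_\sigma$ is the zonoid generated by $\sigma$. The orders in Theorem~\ref{thm:LYZ} correspond to bounding the two factors separately: $V_n(K)^{1/n}\leq e$ (or $2$ in the symmetric case), as in Ball's reverse isoperimetric inequality \cite{Ball}, and $V_n(Z_\sigma)^{1/n}\leq\sqrt e$, as in Urysohn's inequality. We show that the two bounds cannot be nearly sharp at the same time. In terms of
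\[
\alpha=\frac1n\iint\ip uv^4\,d\sigma(u)\,d\sigma(v)\in(0,1],
\]
the first improves exponentially unless $\alpha$ is close to $1$, and the second improves exponentially unless $\alpha$ is close to $0$.

The closest earlier work in method is that of Li and Huang \cite{LiHuang}. They bound the volume of a symmetric body in the same position by transport from the Gaussian measure, with the weight $e^{t^2/2}$, and compare it with a lower bound for the volume of the polar of $Z_\sigma$. We use their transport estimate, their truncation argument for determinants, and their way of slicing a monotone map, as indicated below. The new ingredients are an upper bound for the volume of $Z_\sigma$ itself (Proposition~\ref{prop:zonoid}), an estimate for bodies without symmetry (Proposition~\ref{prop:general}), and a weighted determinant inequality with a positive Hermite expansion (Lemma~\ref{lem:det}).

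\medskip
\noindent\textit{Plan of the paper.}
Section~\ref{sec:prelim} fixes the affine position and recalls some Gaussian facts. Section~\ref{sec:upper} estimates the two volumes in terms of $\alpha$ and proves Theorem~\ref{thm:upper}. Section~\ref{sec:orders} applies the construction of \cite{FHLX} to random subspaces of proportional codimension, perturbs Cartesian powers, and proves Theorem~\ref{thm:orders}.

\section{Preliminaries}\label{sec:prelim}

Our reference for convex bodies is \cite{Schneider2014}. Let $S_K$ be the surface area measure of $K\in\mathcal K^n$. Then
\[
h_{\Pi K}(x)=\frac12\int|\ip xu|\,dS_K(u),\qquad
\int h_K\,dS_K=nV_n(K),\qquad \int u\,dS_K(u)=0.
\]
For $K\in\mathcal K^n$ and $L\in\mathcal K^m$, the first formula gives
\begin{equation}\label{eq:product}
\Pi(K\times L)=V_m(L)\,\Pi K\times V_n(K)\,\Pi L,\qquad
\mathcal P_{n+m}(K\times L)=\mathcal P_n(K)\mathcal P_m(L).
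\end{equation}

A Borel measure $\sigma$ on $\Sph^{n-1}$ is \emph{isotropic} if $\int u\otimes u\,d\sigma(u)=I_n$. Its total mass is then $n$. We associate with it the zonoid $Z_\sigma$ given by
\[
h_{Z_\sigma}(x)=\frac12\int|\ip xu|\,d\sigma(u).
\]
By isotropy, $\frac1n\ip uv^2\,d\sigma(u)\,d\sigma(v)$ is a probability measure. Let $\nu$ be the distribution of $\rho=\ip uv$ under this measure, and put
\[
\alpha=\int_{-1}^1\rho^2\,d\nu(\rho)=\frac1n\iint\ip uv^4\,d\sigma(u)\,d\sigma(v)\in(0,1].
\]

By a theorem of Petty \cite{Petty1961} (see also \cite{GP}), every convex body has a linear image whose surface area measure is a multiple of an isotropic measure. After a further dilation, $\sigma=S_K/V_n(K)$ is isotropic. We then call $K$ \emph{normalized}. For such a body $\Pi K=V_n(K)Z_\sigma$, and
\begin{equation}\label{eq:normalized}
\int h_K\,d\sigma=n,\qquad\int u\,d\sigma(u)=0,\qquad
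\mathcal P_n(K)=V_n(K)\,V_n(Z_\sigma).
\end{equation}

Throughout, $G$ is a standard Gaussian vector in $\R^n$, and $X$ is a standard Gaussian variable, with density $\varphi$ and distribution function $\Phi$. The monic Hermite polynomials are denoted by $H_j$, so that $H_2(t)=t^2-1$ and $H_3(t)=t^3-3t$. For unit vectors $u,v$,
\begin{equation}\label{eq:hermite}
\E\bigl[H_i(\ip Gu)H_j(\ip Gv)\bigr]=\delta_{ij}\,j!\,\ip uv^j.
\end{equation}
The $j$th Wiener chaos is the span of the products $H_{j_1}(G_1)\cdots H_{j_n}(G_n)$ with $j_1+\dots+j_n=j$. It does not depend on the choice of orthonormal coordinates, and distinct chaoses are orthogonal; see \cite{Janson}.

Finally, we recall the theorems of Brenier \cite{Brenier} and McCann \cite{McCann}. For every $L\in\mathcal K^n$ there is a convex function on $\R^n$ whose gradient $T$ maps the law of $G$ to the uniform distribution on $L$. Its Hessian in the sense of Alexandrov, which we denote by $DT$, satisfies
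\begin{equation}\label{eq:MA}
\det DT(x)=V_n(L)(2\pi)^{-n/2}e^{-|x|^2/2}\qquad\text{for almost every }x.
\end{equation}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Fix an isotropic measure $\sigma$. For a locally Lipschitz function $a:\R\to(0,\infty)$, put $a^*(t)=ta(t)-a'(t)$, so that $(a\varphi)'=-a^*\varphi$. Define
\[
A_a(x)=\int a(\ip xu)\,u\otimes u\,d\sigma(u),\qquad
\Lambda_a(x)=\int a^*(\ip xu)\,u\,d\sigma(u).
\]

The first lemma is the transport proof of the isoperimetric inequality with a matrix weight, in the spirit of Serre \cite{Serre}. For a particular weight it is contained in the proof of \cite[Proposition~2.3]{LiHuang}.

\begin{lemma}\label{lem:transport}
Suppose that $a$, $1/a$ and $a'$ have at most polynomial growth. Then, for every $L\in\mathcal K^n$,
\[
V_n(L)^{1/n}\leq\sqrt{2\pi e}\;\frac{\E\,h_L(\Lambda_a(G))}{n}\,
\exp\Bigl(-\frac1n\E\log\det A_a(G)\Bigr).
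\]
\end{lemma}

\begin{proof}
Let $T$ be the map in \eqref{eq:MA}, and fix $u\in\Sph^{n-1}$. On almost every line parallel to $u$, the function $\ip Tu$ is bounded and nondecreasing, with derivative $\ip{DT\,u}u$ almost everywhere. We integrate by parts on these lines and discard the singular part of the derivative, which is nonnegative. This gives
\[
\E\bigl[a(\ip Gu)\ip{DT(G)u}u\bigr]\leq\E\bigl[a^*(\ip Gu)\ip{T(G)}u\bigr].
\]
Since $T(G)\in L$ almost surely, integration with respect to $\sigma$ yields
\[
\E\tr\bigl(A_a(G)DT(G)\bigr)\leq\E\ip{\Lambda_a(G)}{T(G)}\leq\E\,h_L(\Lambda_a(G)).
\]
By the arithmetic-geometric mean inequality and Jensen's inequality, the left side is at least
\[
n\exp\Bigl(\frac1n\E\log\det A_a(G)+\frac1n\E\log\det DT(G)\Bigr).
\]
By \eqref{eq:MA}, $\E\log\det DT(G)=\log V_n(L)-\frac n2\log(2\pi e)$, and the lemma follows.
\end{proof}

We first apply Lemma~\ref{lem:transport} to the zonoid. The constant weight gives $V_n(Z_\sigma)^{1/n}\leq\sqrt e$. A quadratic weight detects $\alpha$. For $0\leq\alpha\leq1$, let
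\[
z(\alpha)=\log\frac{35-27\alpha}{35-25\alpha}+\frac{\alpha}{25(2-\alpha)^2},\qquad
r(\alpha)=\begin{cases}1/3000,&\alpha<3/5,\\0,&\alpha\geq3/5.\end{cases}
\]

\begin{proposition}\label{prop:zonoid}
For every isotropic measure $\sigma$,
\[
\frac1n\log V_n(Z_\sigma)\leq\frac12+z(\alpha)+r(\alpha).
\]
\end{proposition}

\begin{proof}
Let $\varepsilon=1/(10-5\alpha)\leq1/5$ and $a=1+\varepsilon H_2$. Then $a^*(t)=t+\varepsilon H_3(t)$, and by isotropy
\begin{equation}\label{eq:cubic}
\Lambda_a(x)=x+\varepsilon\int H_3(\ip xv)\,v\,d\sigma(v)
=(1-3\varepsilon)x+\varepsilon\int\ip xv^3v\,d\sigma(v).
\end{equation}

We begin with the support function term. Fix $u\in\Sph^{n-1}$ and write $G=Xu+G'$, where $G'$ is a standard Gaussian vector in $u^\perp$, independent of $X$. Put
\[
\psi(t)=\ip{\Lambda_a(tu+G')}u,\qquad\alpha_u=\int\ip uv^4\,d\sigma(v).
\]
By \eqref{eq:cubic}, $\psi'\geq1-3\varepsilon$. As in \cite[Lemma~4.1]{LiHuang}, we compare $|\psi(t)|$ with $\sgn(t)\psi(t)$. Their difference vanishes on one of the two half-lines, and on the other it is at most $2\bigl(|\psi(0)|-(1-3\varepsilon)|t|\bigr)_+$. Since $\varphi\leq\varphi(0)$, we obtain
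\begin{equation}\label{eq:slice}
\E|\psi(X)|\leq\E[\sgn(X)\psi(X)]+\frac{\varphi(0)}{1-3\varepsilon}\,\E\,\psi(0)^2.
\end{equation}
We have $\E|X|=2\varphi(0)$ and $\E[\sgn(X)H_3(X)]=-2\varphi(0)$. Hence \eqref{eq:hermite} gives
\begin{equation}\label{eq:signed}
\E[\sgn(X)\psi(X)]=2\varphi(0)(1-\varepsilon\alpha_u).
\end{equation}

To estimate $\psi(0)$, consider
\[
R_u=\int H_3(\ip Gv)\ip uv\,d\sigma(v).
\]
By \eqref{eq:hermite} and isotropy,
\[
\int\E R_u^2\,d\sigma(u)
=6\iiint\ip v{v'}^3\ip uv\ip u{v'}\,d\sigma(u)\,d\sigma(v)\,d\sigma(v')=6n\alpha.
\]
The variable $R_u$ lies in the third chaos, and $\E[R_uH_3(X)]=6\alpha_u$. Therefore
\[
R_u=\alpha_uH_3(X)+H_2(X)\zeta_1+X\zeta_2+\zeta_3,
\]
where $\zeta_j$ lies in the $j$th chaos of $G'$. It follows that
\[
\E R_u^2=6\alpha_u^2+2\E\zeta_1^2+\E\zeta_2^2+\E\zeta_3^2,\qquad
\psi(0)=\varepsilon(\zeta_3-\zeta_1).
\]
As $\zeta_1$ and $\zeta_3$ are orthogonal, $\E\,\psi(0)^2\leq\varepsilon^2(\E R_u^2-6\alpha_u^2)$. The mean of $\alpha_u$ with respect to $\sigma/n$ is $\alpha$, so the mean of $\E\,\psi(0)^2$ is at most $6\varepsilon^2\alpha(1-\alpha)$. We average \eqref{eq:slice} over $u$, use \eqref{eq:signed}, and insert the value of $\varepsilon$:
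\begin{equation}\label{eq:support}
\frac{\E\,h_{Z_\sigma}(\Lambda_a(G))}n
\leq\varphi(0)\Bigl(1-\varepsilon\alpha+\frac{3\varepsilon^2\alpha(1-\alpha)}{1-3\varepsilon}\Bigr)
=\frac1{\sqrt{2\pi}}\cdot\frac{35-27\alpha}{35-25\alpha}.
\end{equation}

We turn to the determinant. Let $\xi$ be a uniformly chosen eigenvalue of the random matrix
\[
A_a(G)-I_n=\varepsilon\int H_2(\ip Gv)\,v\otimes v\,d\sigma(v).
\]
Then $\xi\geq-\varepsilon$ and $\E\xi=0$, while $\E\xi^2=2\varepsilon^2\alpha$ by \eqref{eq:hermite}. These two moments are shared by the probability measure with mass $2\alpha/(1+2\alpha)$ at $-\varepsilon$ and mass $1/(1+2\alpha)$ at $\eta=2\varepsilon\alpha$. Take the quadratic polynomial that agrees with $\log(1+t)$ at $-\varepsilon$ and is tangent to it at $\eta$. It lies below $\log(1+t)$ on $[-\varepsilon,\infty)$, because the logarithm has positive third derivative. Consequently,
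\[
-\frac1n\E\log\det A_a(G)=-\E\log(1+\xi)\leq\frac{-2\alpha\log(1-\varepsilon)-\log(1+\eta)}{1+2\alpha}.
\]
The inequalities
\[
-\log(1-\varepsilon)\leq\varepsilon+\frac{\varepsilon^2}2+\frac{\varepsilon^3}{3(1-\varepsilon)},\qquad
\log(1+\eta)\geq\eta-\frac{\eta^2}2+\frac{\eta^3}{3(1+\eta)}
\]
now give
\begin{equation}\label{eq:detcost}
-\frac1n\E\log\det A_a(G)\leq\varepsilon^2\alpha
+\frac{2\varepsilon^3\alpha\bigl(1-2\alpha(1-\varepsilon)\bigr)}{3(1-\varepsilon)(1+\eta)}.
\end{equation}
If $\alpha\geq3/5$, then $2\alpha(1-\varepsilon)\geq1$: use $\varepsilon\leq1/6$ for $\alpha\leq5/8$ and $\varepsilon\leq1/5$ otherwise. If $\alpha<3/5$, then $\varepsilon<1/7$ and $\alpha(1-2\alpha(1-\varepsilon))\leq1/(8(1-\varepsilon))$, so the last term of \eqref{eq:detcost} is at most $\varepsilon^3/(12(1-\varepsilon)^2)<1/3000$. In both cases this term is at most $r(\alpha)$. The proposition follows from Lemma~\ref{lem:transport}, \eqref{eq:support} and \eqref{eq:detcost}.
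\end{proof}

For the body $K$ itself, the whole gain comes from the determinant. Write $y=\log a$ and
\[
D(a)=\frac1n\E\log\det A_a(G)-\E\,y(X),
\]
and put
\[
p(s)=\mathbb P\bigl(y(X)>s\bigr),\qquad q(s)=\E\bigl(1-e^{y(X)-s}\bigr)_+,\qquad f_s=\min\{a,e^s\}.
\]
For $\lambda\equiv1$, inequality \eqref{eq:pointwise} in the proof of the next lemma is \cite[Lemma~2.2]{LiHuang}, and we follow the truncation argument given there.

\begin{lemma}\label{lem:det}
Suppose that $y$ has at most polynomial growth. Let $\lambda:\R\to[1,\infty)$ be a bounded $C^1$ function with $\lambda'\leq\lambda$, and define
\[
w_j=\frac1{j!}\int_\R\bigl(\E[f_s(X)H_j(X)]\bigr)^2\lambda(s)\bigl(\lambda(s)-\lambda'(s)\bigr)e^{-2s}\,ds\geq0,\qquad j\geq1.
\]
Then $\sum_{j\geq1}w_j=\int_\R\lambda^2pq\,ds<\infty$, and
\[
D(a)\geq\int_{-1}^1\sum_{j\geq1}w_j(1-\rho^j)\,d\nu(\rho)-\int_\R(\lambda-1)^2p\,ds.
\]
\end{lemma}

\begin{proof}
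Fix $x\in\R^n$, and write $y_u=y(\ip xu)$. Let
\[
B_s=\int e^{\min\{y_u,s\}}\,u\otimes u\,d\sigma(u),\qquad
\Theta(s)=\log\det B_s-\int\min\{y_u,s\}\,d\sigma(u).
\]
The function $\Theta$ is Lipschitz. It vanishes for $s\leq\min_uy_u$, and $B_s=A_a(x)$ for $s\geq\max_uy_u$. For almost every $s$,
\[
\Theta'(s)=\int_{\{y_u>s\}}\bigl(e^s\ip{B_s^{-1}u}u-1\bigr)\,d\sigma(u).
\]
By isotropy, $\ip{B_su}u=e^s(1-\tau)$, where
\[
\tau=\int(1-e^{y_v-s})_+\ip uv^2\,d\sigma(v)\in[0,1).
\]
Since $\ip{B_s^{-1}u}u\geq\ip{B_su}u^{-1}$ and $1/t\geq2\lambda-\lambda^2t$ for $t>0$,
\[
e^s\ip{B_s^{-1}u}u-1\geq\frac1{1-\tau}-1\geq\lambda(s)^2\tau-(\lambda(s)-1)^2.
\]
Let $k$ be the symmetric kernel given by $k(b,c)=\int_c^b\lambda(s)^2(1-e^{c-s})\,ds$ for $b\geq c$. Integrating in $s$ and symmetrizing in $u,v$, we find
\begin{equation}\label{eq:pointwise}
\begin{split}
\log\det A_a(x)-\int y_u\,d\sigma(u)
&\geq\frac12\iint k(y_u,y_v)\ip uv^2\,d\sigma(u)\,d\sigma(v)\\
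&\qquad-\int\!\!\int_{-\infty}^{y_u}(\lambda(s)-1)^2\,ds\,d\sigma(u).
\end{split}
\end{equation}

The kernel is an integral of squares. Indeed, integration by parts gives
\begin{align*}
k(b,c)&=\frac12\int_\R\lambda(s)^2e^{-2s}\,\frac d{ds}\bigl(e^{\min\{b,s\}}-e^{\min\{c,s\}}\bigr)^2\,ds\\
&=\int_\R\bigl(e^{\min\{b,s\}}-e^{\min\{c,s\}}\bigr)^2\lambda(s)\bigl(\lambda(s)-\lambda'(s)\bigr)e^{-2s}\,ds.
\end{align*}
Let $X,X'$ be jointly Gaussian standard variables with correlation $\rho$. Expanding $f_s$ in Hermite polynomials and using \eqref{eq:hermite}, we obtain
\[
\frac12\E\,k\bigl(y(X),y(X')\bigr)=\sum_{j\geq1}w_j(1-\rho^j).
\]
For $\rho=0$ the left side equals $\int\lambda^2pq\,ds$ by the definition of $k$, and it is finite because $k(b,c)\leq\|\lambda\|_\infty^2|b-c|$. It remains to put $x=G$ in \eqref{eq:pointwise}, take expectations and divide by $n$.
\end{proof}

We now bound the volume of a normalized body, first without any symmetry.

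\begin{proposition}\label{prop:general}
If $K\in\mathcal K^n$ is normalized, then
\[
\frac1n\log V_n(K)\leq1-d(\alpha),\qquad
d(\alpha)=0.2387\,(1-\sqrt\alpha)+0.0665\,(\sqrt\alpha-\alpha).
\]
\end{proposition}

\begin{proof}
Take $a=\Phi/\varphi$. Then $a'(t)=1+ta(t)>0$ and $a^*=-1$. For $b>0$, the truncation $a_b=\min\{a,a(b)\}$ satisfies the assumptions of Lemma~\ref{lem:transport}. We have $a_b^*(t)=-1$ for $t<b$ and $a_b^*(t)=ta(b)$ for $t>b$. Thus $a_b^*+1\geq0$, and $\E\,a_b^*(X)=0$. By \eqref{eq:normalized},
\[
\Lambda_{a_b}(x)=\int\bigl(a_b^*(\ip xu)+1\bigr)u\,d\sigma(u),
\qquad\text{and hence}\qquad
\E\,h_K(\Lambda_{a_b}(G))\leq\int h_K\,d\sigma=n.
\]
We apply Lemma~\ref{lem:transport} and let $b\to\infty$, using monotone convergence. Since $\E\,y(X)=-1+\frac12\log(2\pi e)$, the result is
\[
\frac1n\log V_n(K)\leq1-D(a).
\]

Apply Lemma~\ref{lem:det} with $\lambda\equiv1$, and put $W=\sum_{j\geq1}w_j$ and $W'=W-w_1$. As $\int\rho\,d\nu\leq\sqrt\alpha$ and $\int\rho^j\,d\nu\leq\alpha$ for $j\geq2$,
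\begin{equation}\label{eq:WW}
D(a)\geq w_1(1-\sqrt\alpha)+W'(1-\alpha)=W(1-\sqrt\alpha)+W'(\sqrt\alpha-\alpha).
\end{equation}

We compute $W$ and $W'$. Let $X'$ be an independent copy of $X$. Since $y$ is increasing and $\int_{-\infty}^t\Phi=t\Phi(t)+\varphi(t)$,
\begin{align*}
W&=\E\Bigl[\one_{\{X>X'\}}\Bigl(y(X)-y(X')-1+\frac{a(X')}{a(X)}\Bigr)\Bigr]\\
&=\E\bigl[(2\Phi(X)-1)y(X)\bigr]-\frac12+\int_\R\frac{\varphi^2}\Phi(t\Phi+\varphi)\,dt
=\int_\R\frac{\varphi^3}\Phi\,dt.
\end{align*}
In the last step we used that $\varphi$ is even and that $\int_0^1(2s-1)\log s\,ds=\frac12$.

Next let $\ell=1/a=\varphi/\Phi$, so that $\ell'=-\ell(\ell+t)$. For $s=y(t)$ we have
\[
\E[Xf_s(X)]=\E f_s'(X)=\int_{-\infty}^ta'\varphi=\frac{(t^2+1)\Phi(t)+t\varphi(t)}2=:J(t),
\]
and $e^{-2s}\,ds=-\frac12\,d(\ell^2)$. Integrating by parts twice and omitting an odd integrand, we get
\begin{align*}
w_1=\int_\R JJ'\ell^2\,dt
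&=\frac12\int_\R\varphi^2(t^2+1+t\ell)(\ell+t)\,dt\\
&=\frac12\int_\R\varphi^2\bigl((t^2+1)\ell-t\ell'\bigr)\,dt
=\frac12\int_\R(2-t^2)\frac{\varphi^3}\Phi\,dt.
\end{align*}
Thus $W'=\frac12\int t^2\varphi^3/\Phi\,dt$.

Put $F=\Phi(1-\Phi)$, so that $1/\Phi(t)+1/\Phi(-t)=1/F(t)$. We have $\E F(X)=\frac16$ and
\[
\E[X^2F(X)]=\E F(X)+\E F''(X)=\frac16-\int_\R\varphi^3\,dt=\frac16-\frac1{2\sqrt3\,\pi}.
\]
Also $\E\varphi(X)=1/(2\sqrt\pi)$ and $\E[X^2\varphi(X)]=1/(4\sqrt\pi)$. The Cauchy--Schwarz inequality now gives
\begin{align*}
W&=\frac12\,\E\frac{\varphi(X)^2}{F(X)}\geq\frac{(\E\varphi(X))^2}{2\,\E F(X)}=\frac3{4\pi}>0.2387,\\
W'&=\frac14\,\E\frac{X^2\varphi(X)^2}{F(X)}\geq\frac{(\E[X^2\varphi(X)])^2}{4\,\E[X^2F(X)]}=\frac3{32(\pi-\sqrt3)}>0.0665.
\end{align*}
By \eqref{eq:WW}, $D(a)\geq d(\alpha)$.
\end{proof}

For symmetric bodies we use the weight of \cite[Proposition~2.3]{LiHuang}, together with a nonconstant $\lambda$.

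\begin{proposition}\label{prop:symmetric}
If $K\in\mathcal K_e^n$ is normalized, then
\[
\frac1n\log V_n(K)\leq\log2-d_e(\alpha),\qquad
d_e(\alpha)=\Bigl(\frac4\pi-1\Bigr)\frac{1-\alpha}{1+\alpha}.
\]
\end{proposition}

\begin{proof}
Take $a(t)=e^{t^2/2}$ and $a_b=\min\{a,a(b)\}$ for $b>0$. Then $a_b^*(t)=ta(b)\one_{\{|t|>b\}}$, so $\E|a_b^*(X)|=\sqrt{2/\pi}$. Since $h_K$ is even, \eqref{eq:normalized} gives $\E\,h_K(\Lambda_{a_b}(G))\leq n\sqrt{2/\pi}$. Letting $b\to\infty$ in Lemma~\ref{lem:transport} and using $\E\,y(X)=\frac12$, we obtain
\[
\frac1n\log V_n(K)\leq\log2-D(a).
\]

The function $q$ is the distribution function of the sum of $X^2/2$ and an independent standard exponential variable. Hence $q=0$ on $(-\infty,0]$ and $q'(s)=2\sqrt{s/\pi}\,e^{-s}$ for $s\geq0$. Differentiating the definition of $q$ also shows that $p=1-q-q'$.

Let $\beta=1-\alpha$ and $\lambda=1/(1-\beta q)$. Since $q+q'\leq1$, we have $\lambda'=\beta q'\lambda^2\leq\lambda$, so Lemma~\ref{lem:det} applies. The weight is even, and therefore $w_1=0$. It follows that
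\[
D(a)\geq\int_0^\infty\bigl(\beta\lambda^2q-(\lambda-1)^2\bigr)p\,ds
=\int_0^\infty\frac{\beta pq}{1-\beta q}\,ds\geq\frac{\beta m_1}{1-\beta m_2/m_1},
\]
where $m_j=\int_0^\infty pq^j\,ds$ and the last step is Jensen's inequality.

To compute these integrals, put $\mu_j=\int_0^\infty(1-q^j)\,ds=\int_0^\infty s\,d(q^j)$. Then
\[
m_j=\mu_{j+1}-\mu_j-\frac1{j+1}.
\]
The identity $(sq')'=(\frac32-s)q'$ gives $\mu_1=\frac32$ and
\begin{align*}
\mu_2&=\frac32+2\int_0^\infty s(q')^2\,ds=\frac32+\frac2\pi,\\
\mu_3&=\frac32+6\int_0^\infty s(q')^2q\,ds
=\frac32+\frac6\pi\int_0^\infty q'(s)e^{-2s}(1+2s+2s^2)\,ds=\frac32+\frac{17}{3\sqrt3\,\pi}.
\end{align*}
Therefore
\[
m_1=\frac2\pi-\frac12=0.1366\ldots,\qquad
m_2=\frac{17}{3\sqrt3\,\pi}-\frac2\pi-\frac13=0.0714\ldots>\frac{m_1}2,
\]
and $D(a)\geq2\beta m_1/(2-\beta)=d_e(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By affine invariance we may assume that $K$ is normalized. Put $g=z-d$ and $g_e=z-d_e$. By \eqref{eq:normalized} and Propositions~\ref{prop:zonoid}, \ref{prop:general} and~\ref{prop:symmetric},
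\[
\frac1n\log\mathcal P_n(K)\leq
\begin{cases}
\frac32+g(\alpha)+r(\alpha),&K\in\mathcal K^n,\\[1mm]
\log2+\frac12+g_e(\alpha)+r(\alpha),&K\in\mathcal K_e^n.
\end{cases}
\]
It remains to maximize over $\alpha\in(0,1]$. We have
\[
z'(\alpha)=\frac{25}{35-25\alpha}-\frac{27}{35-27\alpha}+\frac{2+\alpha}{25(2-\alpha)^3}.
\]
Since $7-5\alpha\leq3(2-\alpha)^2$,
\[
z''(\alpha)\leq-\frac{104}{25(7-5\alpha)^2}+\frac{8+2\alpha}{25(2-\alpha)^4}
\leq\frac{10-104/9}{25(2-\alpha)^4}<0.
\]
The functions $d$ and $d_e$ are convex, so $g$ and $g_e$ are concave. Direct evaluation gives
\[
\begin{array}{llll}
g(0.6)<-0.1150,\ &g(0.65)<-0.114225,\ &0<g'(0.65)<0.0025,\ &g'(0.66)<0,\\[1mm]
g_e(0.6)<-0.1179,\ &g_e(0.69)<-0.11497,\ &-0.002<g_e'(0.69)<0,\ &g_e'(0.68)>0.
\end{array}
\]
Thus $g$ has its maximum in $[0.65,0.66]$, and the tangent line at $0.65$ shows that $g<-0.1142$. In the same way, $g_e$ has its maximum in $[0.68,0.69]$, and $g_e<-0.1149$. Both functions increase on $(0,0.6]$, so their values at $0.6$ show that the same two bounds hold for $g+r$ and $g_e+r$. We conclude that
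\begin{equation}\label{eq:final}
\frac1n\log M_n\leq1.3858,\qquad\frac1n\log M_n^e\leq\log2+0.3851.
\end{equation}
Since $\log4=1.38629\ldots$ and $\log1.47=0.38526\ldots$, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:orders}}\label{sec:orders}

We first need non-symmetric bodies that exceed the symmetric bound. Let $\Delta_{m-1}\subset\R^m$ be the convex hull of the standard basis, let $C_m=[-\frac12,\frac12]^m$, and let $\one=(1,\ldots,1)$. For an $n$-dimensional subspace $F\subset\one^\perp$, write $P_F$ for the orthogonal projection onto $F$ and put
\[
\Delta_F=\Bigl(\Delta_{m-1}-\frac1m\one\Bigr)\cap F.
\]
By \cite[Proposition~4.1]{FHLX}, there is an $n$-dimensional polytope $Q$ with
\begin{equation}\label{eq:transfer}
\mathcal P_n(Q)\geq n^n\,V_n(\Delta_F)\,V_n(P_FC_m).
\end{equation}
In \cite{FHLX} this is used with $m=n+2$. We average it over subspaces of large codimension.

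\begin{proposition}\label{prop:lower}
We have $\gamma\geq e\,(3e/\pi)^{1/10}=2.9903\ldots$.
\end{proposition}

\begin{proof}
Let $k\geq1$, $N=n+k$ and $m=N+1$. Choose $F$ uniformly among the $n$-dimensional subspaces of $\one^\perp$, and then choose $\theta$ uniformly on the unit sphere of $F$. The vector $\theta$ is uniform on the unit sphere of $\one^\perp$. Given $\theta$, the space $F^\perp\cap\one^\perp$ is a uniform $k$-dimensional subspace of $\{\one,\theta\}^\perp$. If $\varrho$ is the radial function of $\Delta_{m-1}-\frac1m\one$, polar coordinates in $F$ give
\begin{equation}\label{eq:average}
\E\bigl[V_n(\Delta_F)V_n(P_FC_m)\bigr]
=\omega_n\,\E\Bigl[\varrho(\theta)^n\,\E\bigl(V_n(P_FC_m)\mid\theta\bigr)\Bigr].
\end{equation}

Fix $\theta$. We realize $F^\perp\cap\one^\perp$ as the column space of an $m\times k$ matrix $B$ whose columns are independent standard Gaussian vectors in $\{\one,\theta\}^\perp$. The volume formula for zonotopes and the equality of complementary minors of an orthogonal matrix, up to sign, give
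\[
V_n(P_FC_m)\sqrt{m\det(B^tB)}=\sum_{|I|=k+1}|\det(\one,B)_I|,
\]
where the subscript selects the rows indexed by $I$. The variable $\sqrt{\det(B^tB)}$ is independent of $F$. It is a product of independent $\chi$-variables with $n,\ldots,N-1$ degrees of freedom, so its mean is $2^{k/2}\Gamma(N/2)/\Gamma(n/2)$.

Let $c_k=2^{k/2}\Gamma(\frac{k+1}2)/\sqrt\pi$ be the mean absolute determinant of a standard Gaussian $k\times k$ matrix. Restrict a column of $B$ to $I$ and project it onto $\one_I^\perp\subset\R^I$. The resulting vector has covariance $\mathrm{Id}-\theta'\otimes\theta'$ on $\one_I^\perp$, where $\theta'$ is the projection of $\theta_I$. Hence
\[
\E|\det(\one,B)_I|=\sqrt{k+1}\,c_k\sqrt{1-|\theta'|^2}\geq c_k\sum_{i\notin I}\theta_i^2.
\]
Summing over $I$, we obtain
\begin{equation}\label{eq:cube}
\E\bigl(V_n(P_FC_m)\mid\theta\bigr)\geq\binom N{k+1}\frac{c_k\,\Gamma(n/2)}{\sqrt m\,2^{k/2}\,\Gamma(N/2)}.
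\end{equation}

Now let $Y$ be uniformly distributed on $\Delta_{m-1}-\frac1m\one$. This simplex has volume $\sqrt m/N!$, and $\E|Y|^2=\frac{m-1}{m(m+1)}\leq\frac1m$. By polar coordinates in $\one^\perp$ and Jensen's inequality,
\begin{equation}\label{eq:radial}
\omega_n\,\E\varrho(\theta)^n=\frac{n\omega_n}{N\omega_N}\,\frac{\sqrt m}{N!}\,\E|Y|^{-k}
\geq\frac{\Gamma(N/2)}{\pi^{k/2}\Gamma(n/2)}\,\frac{\sqrt m}{N!}\,m^{k/2}.
\end{equation}
Combining \eqref{eq:transfer}--\eqref{eq:radial} yields
\[
M_n\geq\frac{n^n}{(n-1)!}\,\frac{c_k}{(k+1)!}\Bigl(\frac m{2\pi}\Bigr)^{k/2}.
\]
Take $n=5k$ and let $k\to\infty$. Since $c_k^{1/k}\sim\sqrt{k/e}$, Stirling's formula shows that the $n$th root of the right side tends to $e\,(3e/\pi)^{1/10}$.
\end{proof}

The last proposition shows that a high Cartesian power of any convex body can be improved by adding one pair of facets.

\begin{proposition}\label{prop:powers}
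For every $K\in\mathcal K^n$ there is a constant $c>0$ such that, for every $N\geq1$, some $Q\in\mathcal K^{nN}$ satisfies
\[
\mathcal P_{nN}(Q)\geq c\sqrt N\,\mathcal P_n(K)^N.
\]
If $K$ is origin-symmetric, then $Q$ can be chosen origin-symmetric.
\end{proposition}

\begin{proof}
Place the centroid of $K$ at the origin and fix $u\in\Sph^{n-1}$. Let $m=nN$, $L=K^N\subset\R^m$ and $\theta=N^{-1/2}(u,\ldots,u)$. By Minkowski's existence theorem there is a convex body $Q$ with
\[
S_Q=S_L+V_m(L)(\delta_\theta+\delta_{-\theta}).
\]
It can be taken origin-symmetric if $K$ is. We have $\Pi Q=\Pi L+V_m(L)[-\theta,\theta]$. By \eqref{eq:product}, $\Pi L=V_m(L)Z^N$ with $Z=\Pi K/V_n(K)$. A second application of \eqref{eq:product} gives
\[
\frac{V_m(\Pi Q)}{V_m(\Pi L)}=1+\frac{2h_{\Pi(Z^N)}(\theta)}{V_n(Z)^N}
=1+2\sqrt N\,\frac{h_{\Pi Z}(u)}{V_n(Z)}.
\]

Choose $t>0$ with $t^2=2V_n(K)^{-1}\int_K\ip xu^2\,dx$, and let $L'=\{x\in L:|\ip x\theta|\leq t\}$. Chebyshev's inequality gives $V_m(L')\geq V_m(L)/2$. By Minkowski's first inequality,
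\[
V_m(Q)^{m-1}V_m(L')\leq\Bigl(\frac1m\int h_{L'}\,dS_Q\Bigr)^m
\leq V_m(L)^m\Bigl(1+\frac{2t}m\Bigr)^m.
\]
Thus $V_m(Q)^{m-1}\leq2e^{2t}V_m(L)^{m-1}$. Since $\mathcal P_m(L)=\mathcal P_n(K)^N$, the assertion holds with $c=e^{-2t}h_{\Pi Z}(u)/V_n(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
The inequalities $\gamma<4$ and $\gamma_e<2.94$ follow from \eqref{eq:final}, and $\gamma>2.99$ follows from Proposition~\ref{prop:lower}. Hence $(M_n/M_n^e)^{1/n}\to\gamma/\gamma_e>1.01$, which gives the statement on large dimensions.

Given $K\in\mathcal K^n$, choose $N$ in Proposition~\ref{prop:powers} so large that $c\sqrt N>1$. Then
\[
\mathcal P_n(K)^N<\mathcal P_{nN}(Q)\leq\gamma^{nN},
\]
so $\mathcal P_n(K)<\gamma^n$. If $K\in\mathcal K_e^n$, the same argument with an origin-symmetric $Q$ gives $\mathcal P_n(K)<\gamma_e^n$.
\end{proof}

\end{document}
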